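\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newcommand{\vlam}{\boldsymbol{\lambda}}
\newcommand{\bx}{\bar{x}}
\newcommand{\bs}{\bar{s}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fgl}{f^{\widehat{\mathfrak{gl}}_N}}

\title{A Box Formula for Non-Stationary Ruijsenaars Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Langmann, Noumi and Shiraishi proved that the non-stationary Ruijsenaars function, which is defined through Nekrasov factors, equals a sum over periodic triangular matrices, and that this sum converges. We give short proofs of both theorems. We attach one explicit weight to each box of an $N$-tuple of Young diagrams and observe that the two series are two ways of grouping these weights. A bound on a single weight then gives convergence, with the original constants.

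\medskip\noindent
\emph{Key words:} elliptic integrable systems; Ruijsenaars systems; Nekrasov factors; Young diagrams
\end{abstract}

\section{Introduction}

The trigonometric Ruijsenaars model \cite{R} is solved by the Macdonald polynomials \cite{Mac} and, for general spectral parameters, by an explicit series indexed by triangular $N\times N$ matrices \cite{NS}. For the elliptic model, Shiraishi \cite{S} introduced the non-stationary Ruijsenaars function, a series indexed by $N$-tuples of partitions, and conjectured that it yields eigenfunctions in a limit. The main theorem of Langmann, Noumi and Shiraishi \cite[Theorem~3.2]{LNS} connects the two constructions: Shiraishi's function is given by the formula of \cite{NS} with finite matrices replaced by infinite periodic ones. Their second theorem \cite[Theorem~3.7]{LNS} establishes absolute convergence.

In this paper we obtain both theorems, in full, from one product formula over boxes. The only earlier proofs we know are those in \cite{LNS}. There the identity is reached by transforming one series into the other \cite[Appendix~A]{LNS}: one solves the congruences in the Nekrasov factors, changes variables several times in the resulting fourfold products, reflects $q$-shifted factorials, and collects the powers of $q/t$ by telescoping. We ask instead what a single box contributes. The congruences then only say that it occurs twice in the denominator and twice in the numerator, and the theorem comes down to
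\begin{equation}\label{flip}
\frac tq\cdot\frac{1-q/(tv)}{1-1/v}=\frac{1-tv/q}{1-v}.
\end{equation}
Since each box carries exactly two fractions, the convergence proof needs neither estimates of $q$-shifted factorials \cite[Appendix~B]{LNS} nor a count of their factors.

The ingredients are known. The box form of the ordinary Nekrasov factor \cite{N} is recalled in \cite[Section~1]{S}, and other forms of the factors with a congruence condition appear in \cite[Appendix~B]{AKMM} and \cite[Appendix~F]{AHK}. The correspondence between partitions and matrices, the inequality \eqref{frac} and the case distinction following it come from \cite{LNS}, and \eqref{flip} is the one-factor case of the reflection used there. Box-by-box estimates are a standard tool for ordinary Nekrasov sums; see \cite{ABT,LF}. What we add is the observation that the two series have the same box weights. No result of these papers is assumed in our proofs.

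\medskip\noindent
\textbf{Notation:} We fix $N\geq1$, and $\equiv$ always means congruence modulo $N$. We write $(z;q)_n=\prod_{m=0}^{n-1}(1-zq^m)$. The set of partitions is $\mathsf P$. An element $\vlam=(\lambda^{(1)},\dots,\lambda^{(N)})$ of $\mathsf P^N$ is extended by $\lambda^{(i+N)}=\lambda^{(i)}$, and $|\vlam|=\sum_{i=1}^N\sum_{a\geq1}\lambda^{(i)}_a$. Parameters are indeterminates, except where we discuss convergence.

\section{Prerequisites}

We define the two series to be compared (Section~\ref{sec:series}) and fix our conventions for Young diagrams (Section~\ref{sec:young}).

\subsection{Non-stationary Ruijsenaars functions}\label{sec:series}

\begin{Definition}[\cite{S}]
The non-stationary Ruijsenaars function is the formal series
\begin{equation}\label{f}
\fgl(X,P|S,K|q,T)=\sum_{\vlam\in\mathsf P^N}\prod_{i,r=1}^N
\frac{\mathsf N^{(r-i|N)}_{\lambda^{(i)},\lambda^{(r)}}(TS_r/S_i|q,K)}
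{\mathsf N^{(r-i|N)}_{\lambda^{(i)},\lambda^{(r)}}(S_r/S_i|q,K)}
\prod_{i=1}^N\prod_{a\geq1}\left(\frac{PX_{i+a}}{TX_{i+a-1}}\right)^{\lambda^{(i)}_a},
\end{equation}
where $X_{i+N}=X_i$, $S_{i+N}=S_i$, and
\begin{equation}\label{Nek}
\mathsf N^{(k|N)}_{\lambda,\mu}(z|q,K)=
\prod_{\substack{b\geq a\geq1\\ b-a\equiv k}}
\big(zq^{\lambda_{b+1}-\mu_a}K^{b-a};q\big)_{\lambda_b-\lambda_{b+1}}
\prod_{\substack{b\geq a\geq1\\ b-a\equiv-k-1}}
\big(zq^{\lambda_a-\mu_b}K^{a-b-1};q\big)_{\mu_b-\mu_{b+1}}.
\end{equation}
\end{Definition}

For the second series, extend $x_1,\dots,x_N$ and $s_1,\dots,s_N$ to sequences $\bx$ and $\bs$ by
\begin{equation}\label{period}
x_{i+N}=px_i,\qquad s_{i+N}=\kappa s_i\qquad(i\geq1).
\end{equation}
Let $\hat{\mathsf M}_N$ consist of the matrices $\theta=(\theta_{ik})_{i,k\geq1}$ of nonnegative integers such that $\theta_{i+N,k+N}=\theta_{ik}$, and $\theta_{ik}=0$ if $k\leq i$ or if $k-i$ is sufficiently large.

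\begin{Definition}[\cite{LNS}]
Set
\begin{equation}\label{finf}
f_{N,\infty}(\bx|\bs|q,t)=\sum_{\theta\in\hat{\mathsf M}_N}c_{N,\infty}(\theta|\bs|q,t)\prod_{i=1}^N\prod_{k>i}(x_k/x_i)^{\theta_{ik}},
\end{equation}
where, with $e_{ijk}=\sum_{n>k}(\theta_{in}-\theta_{jn})$,\footnote{We correct a misprint in \cite[Definition~3.1]{LNS}: $\theta_{jb}$ in the last denominator should be $\theta_{ja}$.}
\begin{equation}\label{c}
c_{N,\infty}(\theta|\bs|q,t)=
\prod_{i=1}^N\prod_{i<j\leq k}
\frac{(q^{e_{ijk}}ts_j/s_i;q)_{\theta_{ik}}}{(q^{e_{ijk}}qs_j/s_i;q)_{\theta_{ik}}}
\;\cdot\;\prod_{i=1}^N\prod_{i\leq j<k}
\frac{(q^{e_{ijk}-\theta_{jk}}qs_j/(ts_i);q)_{\theta_{ik}}}{(q^{e_{ijk}-\theta_{jk}}s_j/s_i;q)_{\theta_{ik}}}.
\end{equation}
\end{Definition}

\subsection{Young diagrams}\label{sec:young}

A box of a partition $\lambda$ is a pair $(a,c)$ with $1\leq c\leq\lambda_a$. It lies in row $a$ and column $c$, and we always write $b$ for the height of that column, so that $1\leq a\leq b$. The columns of height $b$ are those with $\lambda_{b+1}<c\leq\lambda_b$. With $c$ running over these columns, the definition of $(z;q)_n$ reads
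\begin{equation}\label{columns}
(zq^{\lambda_{b+1}};q)_{\lambda_b-\lambda_{b+1}}=\prod_c(1-zq^{c-1}),\qquad
(zq^{-\lambda_b};q)_{\lambda_b-\lambda_{b+1}}=\prod_c(1-zq^{-c}).
\end{equation}

\section{Results on the non-stationary Ruijsenaars function}

We prove the identity between the two series (Section~\ref{sec:alt}) and then their convergence (Section~\ref{sec:conv}).

\subsection{Alternative series representations}\label{sec:alt}

\begin{Definition}
A box of $\vlam\in\mathsf P^N$ is a triple $\square=(i,a,c)$, where $1\leq i\leq N$ and $(a,c)$ is a box of $\lambda^{(i)}$. Put $j=i+b-a$ and
\begin{equation}\label{uv}
u=q^{c-1-\lambda^{(j)}_a}\,\frac{s_j}{s_i},\qquad
v=q^{c-\lambda^{(j+1)}_a}\,\frac{s_{j+1}}{s_i}.
\end{equation}
The weight of the box is
\begin{equation}\label{w}
w(\square)=\frac{1-qu/t}{1-u}\cdot\frac{1-tv/q}{1-v}\cdot\frac{x_{i+a}}{x_{i+a-1}}.
\end{equation}
\end{Definition}

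The equality of the outer members in \eqref{main} below is \cite[Theorem~3.2]{LNS}.

\begin{Theorem}\label{thm:main}
Assume \eqref{period}, and let
\begin{equation}\label{scale}
X_i=p^{(N-i)/N}x_i,\quad P=p^{1/N},\quad S_i=\kappa^{(N-i)/N}s_i,\quad K=\kappa^{1/N},\quad T=q/t.
\end{equation}
Then, as formal power series in $x_2/x_1,\dots,x_N/x_{N-1},px_1/x_N$,
\begin{equation}\label{main}
\fgl(X,P|S,K|q,T)=\sum_{\vlam\in\mathsf P^N}\prod_{\square\in\vlam}w(\square)=f_{N,\infty}(\bx|\bs|q,t).
\end{equation}
\end{Theorem}

\begin{proof}
The term indexed by $\vlam$ in the middle sum has degree $|\vlam|$, so this sum is a formal power series. We prove both equalities term by term.

\emph{First equality.} By \eqref{period}, the formulas for $X_i$ and $S_i$ in \eqref{scale} are $N$-periodic, so they hold for all $i\geq1$. Hence $PX_{i+1}/X_i=x_{i+1}/x_i$ and $K^{r-i}S_r/S_i=s_r/s_i$ for all $i,r\geq1$. By \eqref{columns},
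\[
\mathsf N^{(k|N)}_{\lambda,\mu}(z|q,K)=
\prod_{\substack{(a,c)\in\lambda\\ b-a\equiv k}}\big(1-zq^{c-1-\mu_a}K^{b-a}\big)
\prod_{\substack{(a,c)\in\mu\\ b-a\equiv-k-1}}\big(1-zq^{\lambda_a-c}K^{a-b-1}\big).
\]
A box $(i,a,c)$ therefore occurs exactly twice in the denominator of \eqref{f}: in the first product for the pair $(\lambda^{(i)},\lambda^{(r)})$ with $r\equiv j$, and in the second product for the pair $(\lambda^{(r)},\lambda^{(i)})$ with $r\equiv j+1$. Its two factors are $1-u$ and $1-1/v$. In the numerator they become $1-qu/t$ and $1-q/(tv)$. Its share of the last product in \eqref{f} is $(t/q)\,x_{i+a}/x_{i+a-1}$. By \eqref{flip}, its total contribution is $w(\square)$.

\emph{Second equality.} For $k>i$, let $\theta_{ik}$ be the number of columns of height $k-i$ in $\lambda^{(i)}$. This is a bijection $\mathsf P^N\to\hat{\mathsf M}_N$, because a partition is a finite multiset of columns. Along such a column the ratios $x_{i+a}/x_{i+a-1}$ multiply to $x_k/x_i$, which accounts for the monomial in \eqref{finf}.

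Now group the boxes according to $i$, $j$ and $k=i+b$. The groups are indexed by $1\leq i\leq N$ and $i\leq j<k$; the group $(i,j,k)$ consists of the boxes in row $a=k-j$ of the $\theta_{ik}$ columns of height $b$ in $\lambda^{(i)}$. Since $\lambda_h$ counts the columns of height at least $h$ in a partition $\lambda$, we have
\[
e_{ijk}-\theta_{jk}=\lambda^{(i)}_{b+1}-\lambda^{(j)}_a,\qquad
e_{i,j+1,k}=\lambda^{(i)}_{b+1}-\lambda^{(j+1)}_a.
\]
By the first formula in \eqref{columns}, the fractions $(1-qu/t)/(1-u)$ of this group thus multiply to the factor $(i,j,k)$ of the second product in \eqref{c}. Likewise, its fractions $(1-tv/q)/(1-v)$ multiply to the factor $(i,j+1,k)$ of the first product. Every factor of \eqref{c} is obtained exactly once.
\end{proof}

\subsection{Convergence}\label{sec:conv}

The next statement is \cite[Theorem~3.7]{LNS}, together with the constants of \cite[Remark~3.8]{LNS}.

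\begin{Theorem}\label{thm:conv}
Let $q,t,s_1,\dots,s_N$ be nonzero complex numbers and $\sigma>0$. Suppose that
\begin{itemize}\itemsep=0pt
\item[$(i)$] $|\sin\arg(s_i/s_r)|>\sigma$ for $1\leq i<r\leq N$;
\item[$(ii)$] $q,\kappa\in\R$, with $|q|<1<|\kappa|$ or $|\kappa|<1<|q|$.
\end{itemize}
Put
\[
C_1=1+|1-t/q|\max\left(\frac1\sigma,\frac{|\kappa|}{|1-|\kappa||}\right),\qquad
C_2=1+|1-q/t|\max\left(\frac1\sigma,\frac1{|1-|q||}\right).
\]
If $0<\rho<1/(C_1C_2)$, then the series \eqref{finf} converges absolutely for
\begin{equation}\label{domain}
|x_2/x_1|<\rho,\quad\dots,\quad|x_N/x_{N-1}|<\rho,\quad|px_1/x_N|<\rho.
\end{equation}
\end{Theorem}

(The further condition $|p|<\rho^N$ in \cite{LNS} follows from \eqref{domain}.)

\begin{proof}
We bound the two fractions in \eqref{w} by
\begin{equation}\label{frac}
\left|\frac{1-\gamma z}{1-z}\right|=\left|1+\frac{1-\gamma}{1/z-1}\right|\leq1+\frac{|1-\gamma|}{|1-1/z|}.
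\end{equation}
A fraction with $z=0$, which occurs only if $\kappa=0$, equals $1$ and can be ignored.

If $j\not\equiv i$, then $1/u$ lies on the line $\R\,s_i/s_r$, where $r\equiv j$ and $1\leq r\leq N$. The distance from $1$ to this line is $|\sin\arg(s_i/s_r)|>\sigma$. The same applies to $1/v$ if $j+1\not\equiv i$.

For the remaining cases, put $n=\lambda^{(i)}_a-c\geq0$. If $j=i+mN$, then $1/u=q^{n+1}\kappa^{-m}$ with $m\geq0$. If $j+1=i+mN$, then $1/v=q^n\kappa^{-m}$ with $m\geq1$. As $|q|$ and $1/|\kappa|$ lie on the same side of $1$, we get, respectively,
\begin{equation}\label{diag}
|1-1/u|\geq\big|1-|q|\big|,\qquad|1-1/v|\geq\big|1-1/|\kappa|\big|.
\end{equation}

Finally, \eqref{period} and \eqref{domain} give $|x_{i+a}/x_{i+a-1}|<\rho$. Thus $|w(\square)|\leq\alpha$ for every box, where $\alpha=C_1C_2\rho<1$. The terms of \eqref{finf} are the products $\prod_{\square\in\vlam}w(\square)$, so this series is dominated by Euler's convergent series $\sum_{\vlam\in\mathsf P^N}\alpha^{|\vlam|}=\prod_{h\geq1}(1-\alpha^h)^{-N}$.
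\end{proof}

\section{Final remarks}

The box formula also shows how to remove the reality condition in Theorem~\ref{thm:conv}. The bounds \eqref{diag} involve only $|q|$ and $|\kappa|$. In the other case, it suffices that $q$ and $\kappa$ lie in a closed subgroup $G$ of $\C^\times$ containing none of the ratios $s_i/s_r$, $1\leq i<r\leq N$. One then replaces $\sigma$ by the least distance from $1$ to the cosets $Gs_i/s_r$, $i\neq r$. For instance, take $q={\rm e}^{\tau}$, $\kappa={\rm e}^{-\beta\tau}$ and $G={\rm e}^{\R\tau}$, where $\beta>0$ and $\tau$ is neither real nor purely imaginary. Since $G\cap\R$ is countable, this gives convergence with real ratios $s_i/s_r$ and non-real $q$ and $\kappa$, a possibility anticipated in \cite[Remark~3.9]{LNS}.

If $q$ and $\kappa$ generate a dense subgroup, this uniform estimate is no longer available. However, each value of $j$ occurs at most once in a column, and averaging along columns gives the following supplement.

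\begin{Proposition}\label{prop}
Let $q,t,\kappa\in\C^\times$, with $|q|<1<|\kappa|$ or $|\kappa|<1<|q|$. For Lebesgue-almost every $(s_1,\dots,s_N)\in\C^N$, there is $\rho>0$ such that \eqref{finf} converges absolutely in the domain \eqref{domain}.
\end{Proposition}

(See Appendix~\ref{app} for the proof.)

The $\mathcal T$-operators of \cite[Section~4]{LNS} play no part in the two theorems proved above, and we have not considered them here.

\appendix
\section{Proof of Proposition~\ref{prop}}\label{app}

We use Birkhoff's ergodic theorem \cite[Theorem~1.14]{W}: if $\Phi$ preserves a probability measure and $g$ is integrable, then the averages $h^{-1}\sum_{m=0}^{h-1}g(\Phi^mz)$ have a finite limit for almost every $z$. Ergodicity of $\Phi$ is not required.

Let
\[
F(z)=1+\frac{\max(|1-q/t|,|1-t/q|)}{\inf_{n\in\Z}|1-q^n/z|}\geq1.
\]
This is a function on the compact group $\C^\times/q^{\Z}$. It is continuous away from the identity and is $O(1/|1-z|)$ near $z=1$, so $\log F$ is integrable for Haar measure. Multiplication by $\kappa$ preserves this measure. Hence, for almost every $(s_1,\dots,s_N)$, there is $L\geq1$ such that
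\[
\prod_{m=0}^{b}F(\kappa^ms_r/s_i)\leq L^b\qquad(b\geq1,\ \ 1\leq i,r\leq N,\ \ i\neq r).
\]

In a column of height $b$ of $\lambda^{(i)}$, the index $j$ takes each of the values $i,\dots,i+b-1$ once. Write $j=r+mN$ with $1\leq r\leq N$; then $0\leq m\leq b$. If $r\neq i$, the fraction containing $u$ in \eqref{w} has modulus at most $F(\kappa^ms_r/s_i)$, by \eqref{frac}. The product of these fractions over the column therefore has modulus at most $L^{(N-1)b}$. The same holds for the fractions containing $v$ with $j+1\not\equiv i$. By \eqref{frac} and \eqref{diag}, all remaining fractions are bounded in modulus by one constant $L'\geq1$.

Multiplying over all columns, we find $\prod_{\square\in\vlam}|w(\square)|\leq\alpha^{|\vlam|}$ in the domain \eqref{domain}, where $\alpha=\rho\,(L^{N-1}L')^2$. Choose $\rho$ so that $\alpha<1$, and conclude as in Theorem~\ref{thm:conv}.\qed

\end{document}
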